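# Entropy driven intermittency with a conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note determines the law of the local entropy fluctuations in driven lattice gases, where the number of particles is conserved. The rate function is given by a variational principle over divergence-free currents. In a box the local fluctuation theorem fails by a term proportional to the volume, and so does the intermittency law based on it. This answers a question of Maes, Redig and Verschuere.

* * *

The systems considered are gases on a cubic lattice of dimension $d\ge2$, with at most one particle per site. One assumption is made on their motion:

**Local detailed balance:** *Unequal occupations $\eta_i,\eta_{i'}$ at the ends of a bond $b=(i,i')$, $i'=i+e_k$, are exchanged at a rate $c_b(\eta)>0$, translation invariant and of finite range. If $\eta^b$ is the resulting configuration, then*

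$$\log\frac{c_b(\eta)}{c_b(\eta^b)}=U(\eta)-U(\eta^b)+E\,\delta_{k1}(\eta_i-\eta_{i'})\tag{1}$$

*where $U$ is a translation invariant finite range energy and $E>0$ is a fixed field.*

The class goes back to [KLS84]. Its simplest member is the *asymmetric exclusion process* (ASEP), with jump rates $e^{\pm E/2}$ in the directions $\pm e_1$ and $1$ in the others. At density $\bar\rho$ its mean entropy creation per site and unit time is $\sigma_+=4\bar\rho(1-\bar\rho)s_*$, where $s_*=Ej_*$ and $j_*=\frac12\sinh\frac E2$.

Let the gas live on $(\mathbb Z/N\mathbb Z)^d$ with $n_N$ particles, where $n_N/N^d\to\bar\rho\in(0,1)$. Let $J_b(T)$ be the net number of particles crossing $b$ in time $T$. If $B$ is a rectangle in the unit torus $\mathbb T$ and $NB$ has $V_0$ sites, the *entropy created in the box* is

$$\sigma_{B,T}=E\sum_{i\in NB}J_{(i,i+e_1)}(T).\tag{2}$$

As $T\to\infty$ the probability that $\sigma_{B,T}\simeq sV_0T$ behaves as $e^{-V_0T\,I_{B,N}(s)}$. The problem is to find $I_B=\lim_N I_{B,N}$.

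The energy terms of (1) are omitted from (2). Up to $O(V_0)$ they are bounded by a multiple of the number of jumps near the faces of the box. Such terms have exponential moments $e^{O(TN^{d-1})}$, so by Hölder's inequality they do not affect $I_B$.

The gas can also be viewed as a reversible deterministic system, by the multibaker construction, cf. [Gp92]. Let $G$ be its generator and $\Pi=1+uG$, with time step $u=N^{-d-1}$. Give each $\eta$ a unit square, cut in the same order into vertical and into horizontal strips of sizes $\Pi(\eta,\eta')$. Map the vertical strip $\eta'$ of square $\eta$ affinely onto the horizontal strip $\eta$ of square $\eta'$. This map is hyperbolic and is reversed by reflection in the diagonal. Its phase space contraction is (1), and its SRB statistics is the chain $\Pi$. The eigenvalues $\Lambda$ used below become $u^{-1}\log(1+u\Lambda)=\Lambda(1+O(1/N))$, so Theorems 1 and 2 hold for this map too.

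* * *

In [Ga00] the fluctuation theorem of [GC95] is turned into a law of intermittency. The premise is a *local fluctuation theorem*: a rate function independent of the box, with

$$I(-s)=I(s)+s.\tag{3}$$

The conclusion is that $p=\sigma_{B,T}/(\sigma_+V_0T)$ takes the value $-1$ with frequency $e^{-\sigma_+V_0T}$. When the premise holds is left open there.

Relation (3) has been derived for weakly coupled Anosov maps, [Ga99], for space–time Gibbs states, [Ma99], and for the ASEP with births and deaths of particles, [MRV01]. These results concern systems without a conserved quantity. In [MRV01], Sec. 1.3, it is left undecided whether the symmetry of (2) holds uniformly as the birth and death rates vanish.

Vortices are known to spoil the symmetry for partial currents in small systems, [BDL08], [VHT12], and a correction governed by a correlation length is proposed heuristically in [MS13]. These works do not decide what happens at order $V_0T$ in a large box.

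Here no local fluctuation theorem is assumed, and the rate function is computed. For a bounded, almost everywhere continuous field $A:\mathbb T\to\mathbb R^d$ set $A_b=A_k(i/N)$ and

$$\Lambda_N(A)=\lim_{T\to\infty}T^{-1}\log\big\langle e^{\sum_bA_bJ_b(T)}\big\rangle .$$

This is the Perron eigenvalue of the tilted generator $G_A$, and $I_{B,N}$ is the Legendre transform of $\lambda\mapsto\Lambda_N(\lambda E1_Be_1)/V_0$. Call a pair $\rho:\mathbb T\to[0,1]$, $j\in L^1(\mathbb T,\mathbb R^d)$ *admissible* if $\int\rho=\bar\rho$ and $\operatorname{div}j=0$.

**Theorem 1** *(local fluctuation law): For every gas obeying (1) there is a convex lower semicontinuous function $\mathcal L(\rho,j)\ge0$, finite for $0<\rho<1$, with*

$$\mathcal L(\rho,0)=0,\qquad\mathcal L(\rho,-j)=\mathcal L(\rho,j)+Ej_1,\tag{4}$$

*such that for all $A$*

$$\lim_{N\to\infty}N^{-d}\Lambda_N(A)=\sup_{\rm admissible}\int_{\mathbb T}\big(A\cdot j-\mathcal L(\rho,j)\big)\,dx.\tag{5}$$

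*Consequently, for all $s$,*

$$I_B(s)=\frac1{|B|}\inf\Big\{\int_{\mathbb T}\mathcal L(\rho,j)\,dx\ :\ (\rho,j)\ {\rm admissible},\ \ E\int_Bj_1=s|B|\Big\}.\tag{6}$$

Taking $A$ constant shows that $\mathcal L(\bar\rho,\cdot)$ is the rate function of the total current. Global fluctuations therefore still determine local ones, as envisaged in [Ga00]. But a reversed current cannot end at the faces of the box. It has to turn around, and this has a price.

A variational principle over divergence-free currents is known for weak fields $E=O(1/N)$, where the exponent has order $TN^{d-2}$, [BDGJL06], [BGL21]. At fixed field, bounds at volume order are known for the one-dimensional totally asymmetric process, [OT19]. A static analogue of (5) is the large deviation principle for dimers in [CSW23].

From now on the *box* is a translate of $[0,\ell)\times[0,w)^{d-1}$, with $0<w\le\ell<\frac12$.

**Theorem 2** *(validity of the local fluctuation theorem):*

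*(a) Relation (3) fails in the box for every gas: $\big(I_B(-s)-I_B(s)\big)/s\to0$ as $s\to\infty$.*

*(b) For the ASEP, $I_B(s)=0$ if $0\le s\le\sigma_+$. If $|B|\le\min(\bar\rho,1-\bar\rho)$ and $0<s<s_*$, then*

$$c\,s^3\Big(\frac w\ell\Big)^2\le I_B(-s)-s\le\frac{C\,s^3}{s_*-s}\Big(\frac w\ell\Big)^2\tag{7}$$

*with $c,C>0$ depending only on $d,E$. The left inequality also holds at $s=s_*$.*

*(c) For the ASEP, (3) holds for all $s$ if $B$ is instead a tube winding around the torus along the field.*

The violation is thus cubic in $s$ and depends on the shape of the box. It does not disappear when the box is a very small part of the container.

For the infinite system, consider the ASEP on $\mathbb Z^d$ in the Bernoulli state of density $\bar\rho$. Let $\pi$ be the probability that $|p+1|<\varepsilon$ in $NB$. It is the expected fraction of boxes, and of time intervals, in which the entropy production is reversed.

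**Proposition** *(law of intermittency): Write $\pi=e^{-RV_0T}$, with $T$ a positive integer. There are $c,C>0$, depending on $d,E,\bar\rho$, such that, up to errors vanishing as $N\to\infty$ and then $\varepsilon\to0$:*

*(i) $R=\sigma_+$ if $T=o(N)$;*

*(ii) $R\ge\sigma_++c\,(w/\ell)^2$ if $T\ge C\ell N$;*

*(iii) $R\le\sigma_++C(w/\ell)^2$ if $\bar\rho\ne\frac12$ and $T\to\infty$ is taken first.*

So the law of [Ga00] is correct for times much shorter than the length of the box, and wrong for times much longer. In case (ii) one can inspect exponentially more than $e^{\sigma_+V_0T}$ boxes and, with probability tending to $1$, find none reversed.

The question of [MRV01] has a negative answer. For a fixed box and time the law of (2) is continuous as the birth and death rates tend to zero with fixed ratio. The probability of $|p-1|<\varepsilon$ tends to $1$, so (ii) excludes uniformity.

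* * *

We begin with Theorem 1. The main difficulty is to join different stationary states along an interface without losing particles. Unless stated otherwise, $C$ depends only on $d$, the rates and $\sup|A|$.

**Words.** Put $c_b=1$ when the ends of $b$ are equally occupied, and fix $M\ge1+\max c_b$. Give each bond two *letters*. The *exchange* letter has weight $c_b(\eta)$ and interchanges the contents of the two ends. The *idle* letter has weight $M-c_b(\eta)$ and does nothing.

Under the reference law $P$ the letters occur at the times of independent Poisson processes of rate $1$. Those in $(0,T]$ form a word $\omega$, and a given word with $k$ letters has probability $e^{-2dN^dT}T^k/k!$. Along the history produced by $\omega$ from $\eta$, define

$$\Phi(\omega,\eta)=\sum_{\rm letters}\log({\rm weight})+\sum_bA_bJ_b-(M-2)dN^dT .$$

Girsanov's formula gives $Z_T(\eta):=\langle e^{\sum A_bJ_b(T)}\rangle_\eta=P(e^{\Phi(\cdot,\eta)})$.

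**Definition of $\mathcal L$.** A *phase* is a $\mathbb Z^{d+1}$-invariant law $Q$ on infinite space–time histories, made of letters and of occupations obeying the exchange rule. We require the letters to have finite specific relative entropy $h(Q)$ with respect to $P$.

Write ${\rm Ent}_D$ for the relative entropy of the letters in a finite set $D\subset\mathbb Z^{d+1}$. We use these standard facts, [Ge88], Ch. 15: ${\rm Ent}_D$ is convex, lower semicontinuous and superadditive in $D$, and $h$ is the average of its values on the ergodic components. Also ${\rm Ent}_D\le|D|h$ for every $D$. Indeed, when the points of $D$ are added in lexicographic order, each increment is at most the one conditioned on the whole lexicographic past, which is $h$.

Let $\rho(Q)$ and $j(Q)$ be the mean density and current. Let $\varphi(Q)$ be the mean of $\Phi$, with $A=0$, per site and unit time. The *cost* of the phase is $\mathcal C(Q)=h(Q)-\varphi(Q)$. The function

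$$(\rho,j)\mapsto\inf\{\mathcal C(Q):\rho(Q)=\rho,\ j(Q)=j\}$$

is convex, and $\mathcal L$ is its lower semicontinuous envelope.

A letter of mean frequency $m$ contributes at least $m\log m-m+1$ to $h$ and at most $Cm$ to $\varphi$. Hence

$$\mathcal L(\rho,j)\ge\sum_k\big(|j_k|\log|j_k|-C|j_k|\big)-C.\tag{8}$$

Examples of ergodic phases are the *product phases*. These are exclusion processes with constant rates $a_k^\pm$, in the Bernoulli state $\rho$, in which the letters that move no particle have intensity equal to their weight. They have $j_k=\rho(1-\rho)(a_k^+-a_k^-)$. By Girsanov's formula and Jensen's inequality their cost is at most the mean of $a\log(a/c_b)-a+c_b$, summed over the jumps possible on the $d$ bonds of a site. Thus, locally uniformly in $0<\rho<1$,

$$\mathcal L(\rho,j)\le|j|_1\log(1+|j|_1)+C_\rho(1+|j|_1).\tag{9}$$

So $\mathcal L$ is continuous for $0<\rho<1$, and there it equals the infimum above. The empty and the full lattice give $\mathcal L(\rho,0)\le0$ by convexity.

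**Upper bound in (5).** Take $T=N^2$ and $\eta$ with $Z_T(\eta)\ge e^{T\Lambda_N}$. This is possible because the largest row sum of a nonnegative matrix bounds its spectral radius. For the law $Q_N=e^\Phi P/Z_T(\eta)$,

$$T\Lambda_N\le Q_N(\Phi)-{\rm Ent}(Q_N).$$

Now $\Lambda_N\ge-CN^d$, and $\Phi$ grows at most linearly with the number of letters. Hence ${\rm Ent}(Q_N)\le CTN^d$, and the mean frequencies of the letters satisfy $\sum m\log m\le CN^d$.

The time-averaged mean density and current, viewed as step functions on $\mathbb T$, are therefore uniformly integrable. Along a subsequence realizing the upper limit they converge weakly to some $(\rho,j)$. This pair is admissible, because the current tested against a smooth gradient is $O(N/T)$.

Divide $\mathbb T$ into dyadic cubes $\Gamma$, and average $Q_N$ over the space–time translations in $N\Gamma\times[0,T)$. In a bounded region a history is determined by its letters, its initial occupations and one bit per letter. The entropy bound thus gives local compactness and uniform integrability of the numbers of letters.

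Along a further subsequence the averages converge to phases $Q_\Gamma$, whose density and current are the means $(\rho_\Gamma,j_\Gamma)$ of $(\rho,j)$ over $\Gamma$. Superadditivity, convexity and semicontinuity give $\sum|\Gamma|h(Q_\Gamma)\le\liminf{\rm Ent}(Q_N)/(TN^d)$. Therefore

$$\limsup N^{-d}\Lambda_N\le\int A\cdot j-\sum_\Gamma|\Gamma|\,\mathcal L(\rho_\Gamma,j_\Gamma).$$

Refining the cubes and applying Fatou's lemma proves the upper bound.

* * *

The lower bound needs two lemmas. The first uses the lamination method of the calculus of variations, cf. [FM99].

**Lemma 1:** *Let $(\rho,j)$ be admissible with $\int\mathcal L<\infty$, and let $\varepsilon>0$. There are a finite partition of $\mathbb T$ into small convex polytopes $\Delta_a$ and ergodic phases $Q_a$ such that the pair equal to $(\rho(Q_a),j(Q_a))$ on $\Delta_a$ is admissible, and*

$$\sum_a\int_{\Delta_a}\big(A\cdot j(Q_a)-\mathcal C(Q_a)\big)\ge\int\big(A\cdot j-\mathcal L(\rho,j)\big)-\varepsilon .$$

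*Proof.* Mix the pair slightly with $(\bar\rho,0)$ and mollify it. By convexity the loss is arbitrarily small, so we may assume that it is smooth with $0<\rho<1$. Then $j$ is a constant plus the divergence of a smooth antisymmetric matrix field $\Psi$. Replace $\Psi$ by its piecewise affine interpolation on a fine triangulation, and $\rho$ by its averages. The pair is now constant on each simplex and still admissible. Set one small simplex aside.

On each of the others choose a phase of nearly minimal cost. By ergodic decomposition and Carathéodory's theorem, its triple $(\rho,j,\mathcal C)$ is a finite convex combination of triples of ergodic phases.

It suffices to show how to split a constant value $j=tj'+(1-t)j''$ on a convex polytope $\Delta$. Let $v=j'-j''$, and let $\xi$ be a unit vector orthogonal to $v$; here $d\ge2$ is used. Let $S\ge0$ be a sawtooth function with slopes $1-t$ and $-t$, small period and minimum $0$. Put $f(x)=\min\big(S(\xi\cdot x),{\rm dist}(x,\Delta^c)\big)$ and add to the current the divergence-free field

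$$(\xi\cdot\nabla f)\,v-(v\cdot\nabla f)\,\xi .$$

As the period tends to zero, the new current equals $j'$ and $j''$ on polytopes filling fractions tending to $t$ and $1-t$ of $\Delta$. It is bounded and piecewise constant on the remainder, and it converges weakly to $j$.

Repeat finitely many times to separate all the ergodic phases. On the remainders use product phases of density $\frac12$, whose costs are bounded. The error in $\int\rho$ tends to zero with the periods. Remove it by using, on the simplex set aside, a product phase with the prescribed current and slightly adjusted density. ∎

A *flip* will mean the creation or destruction of a particle at a site, between two letters. For a history with flips, $\Phi$ is defined by the same formula.

**Lemma 2:** *(1) Summing over the configurations with $n_N$ particles,*

$$\sum_\eta Z_T(\eta)\le\exp(T\Lambda_N+CN^{d+1}).$$

*(2) Given $\beta,\kappa>0$, there is a set $\mathcal N$ of words with*

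$$P(\mathcal N)\le2^{N^d}(C\kappa/\beta)^{\beta TN^d}$$

*such that, for $\omega\notin\mathcal N$ and any $\eta$, any $\kappa N^d$ or fewer flips change $\Phi$ by at most $C\beta TN^d$.*

*Proof.* (1) Every permutation of a cube of side $N$ is a product of $T_0=(2d-1)N$ rounds of disjoint nearest neighbour transpositions, [ACG94]. Allow one unit of time to each round. This gives $e^{T_0G_A}(\eta',\eta)\ge e^{-CN^{d+1}}$ for all $\eta,\eta'$. Moreover

$$e^{TG_A}(\eta,\eta')\,e^{T_0G_A}(\eta',\eta)\le e^{(T+T_0)G_A}(\eta,\eta)\le e^{(T+T_0)\Lambda_N}.$$

Sum over $\eta,\eta'$ and use $|\Lambda_N|\le CN^d$.

(2) Label the sites at time $0$ and let the exchange letters permute the labels. The histories with and without flips differ only at the positions of the flipped labels. Only letters within interaction range of these positions contribute differently to $\Phi$. For a fixed set of at most $\kappa N^d$ labels, the number of such letters is dominated by a Poisson variable of mean $C\kappa TN^d$. Let $\mathcal N$ be the event that it exceeds $\beta TN^d$ for one of these sets, of which there are at most $2^{N^d}$. ∎

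**Lower bound in (5).** Take $\Delta_a,Q_a$ from Lemma 1, write $j$ for their piecewise constant current, and put

$$\bar h=\sum_a|\Delta_a|h(Q_a),\qquad\bar\Phi=\int A\cdot j+\sum_a|\Delta_a|\varphi(Q_a).$$

Below, $C'$ may depend on these data. Fix $\theta$ large and $\beta$ small, and then $\kappa$ so small that $\beta\log(\beta/C\kappa)>\bar h+1$. Integers $1\ll\tau\ll W$ will be fixed next, independently of $N$. Let $T$ be the largest multiple of $\tau$ below $\theta N$.

Cut the lattice by a rectangular grid into blocks with sides between $W$ and $2W$, representing site $i$ by the cell $(i+[0,1]^d)/N$. A block is *active* if it lies in the interior of some $\Delta_a$. Otherwise it is a *store*. There are at most $C'(N/W)^{d-1}$ stores, and adjacent active blocks belong to the same polytope.

Take independent samples of the $Q_a$. On the bonds touching an active block use the letters of its sample, and put no letters elsewhere. The resulting law $\mathbf Q$ of the letters has relative entropy at most $TN^d(\bar h+o(1))$.

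Start the active blocks as in their samples and the stores half filled. Edit the word as follows.

1. Before each exchange letter joining an active site to a site $y$ of a store, bring to $y$ the occupation it has in the sample. This takes at most $2dW$ inserted exchanges inside the store. If the store does not contain the required value, flip $y$.
2. At each multiple of $\tau$, carry across every face shared by two stores $\tau N^{d-1}\int_{\rm face}j\cdot n$ particles, rounded to an integer. Do this one particle at a time, by the same device.
3. Then restore every store to half filling by flips.

The active blocks now follow their samples exactly. The expected number of inserted letters is at most $C'WTN^{d-1}=O(N^d)$.

We next count the flips for one store and one period of length $\tau$. In this count $o(\cdot)$ refers to $\tau\to\infty$, $W/\tau\to\infty$. Let $X$ be the number of exchange letters between the store and active blocks, and $Y$ the store's net gain of particles in steps 1 and 2.

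If $X<W^d/4$, the store never runs out of particles or holes, because step 2 moves at most $C'\tau W^{d-1}$ of them. Exactly $|Y|$ flips are then needed. If $X\ge W^d/4$, at most $C'X$ flips are needed. The variables $X/(\tau W^{d-1})$ are uniformly integrable, by stationarity, so this second case contributes $o(\tau W^{d-1})$ in expectation.

To estimate $Y$, consider the current in a sample through a face, and through its parallel translate at distance at most $\sqrt\tau$. Their difference is bounded by the volume between them plus the number of letters on the lateral bonds. Its expected size is therefore at most

$$C'\sqrt\tau\,(W^{d-1}+\tau W^{d-2})=o(\tau W^{d-1}).$$

Average over these translates and apply the $L^1$ ergodic theorem. The current through the face equals $\tau N^{d-1}\int_{\rm face}j\cdot n$, with an $L^1$ error $o(\tau W^{d-1})$. Since $\operatorname{div}j=0$, these main terms and those of step 2 add up to zero. Thus $\mathbb E|Y|=o(\tau W^{d-1})$.

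Summing over stores and periods, the expected number of flips is $o(1)\,\theta N^d$. Fix $\tau,W$ so that it is an arbitrarily small fraction of $\kappa N^d$, and now let $N\to\infty$.

By conservation, the initial density in a large region is close to its average over a long time. The ergodic theorem then shows that the initial particle number is $n_N+o(N^d)$ in probability, and further $o(N^d)$ flips correct it. The same theorem gives $\Phi/(TN^d)\to\bar\Phi$ in probability for the edited history. Indeed the inserted letters, and the letters within interaction range of a store, number only $O(N^d)$ in expectation.

Let $\mathcal A$ be the set of words of length at most $C'TN^d$ that can be turned, by at most $N^{d+1/2}$ insertions and $\kappa N^d$ flips, into a history that starts with $n_N$ particles and has $\Phi\ge TN^d(\bar\Phi-\varepsilon)$. We have shown that $\mathbf Q(\mathcal A)$ can be made as close to $1$ as desired. The entropy inequality gives, for large $N$,

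$$\log P(\mathcal A)\ge-\frac{{\rm Ent}(\mathbf Q)+\log2}{\mathbf Q(\mathcal A)}\ge-TN^d(\bar h+\varepsilon).$$

Choose one edited word for each word in $\mathcal A$, and call their set $\mathcal A'$. Each insertion lowers the probability of a word by at most a power of $N$. Each edited word has at most $e^{O(N^{d+1/2}\log N)}$ originals. Hence $P(\mathcal A')\ge P(\mathcal A)e^{-o(TN^d)}$, and by the choice of $\kappa$ we have $P(\mathcal N)\le\frac12P(\mathcal A')$.

On $\mathcal A'\setminus\mathcal N$ the flips can be dropped, by Lemma 2(2). So

$$\sum_\eta Z_T(\eta)\ge\exp\big[TN^d(\bar\Phi-\bar h-2\varepsilon-C\beta-o(1))\big].$$

Lemma 2(1) now gives $\liminf N^{-d}\Lambda_N\ge\bar\Phi-\bar h-2\varepsilon-C\beta-C/\theta$. With Lemma 1 this proves (5).

**End of the proof of Theorem 1.** For constant $A$, Jensen's inequality reduces (5) to the Legendre transform of $\mathcal L(\bar\rho,\cdot)$. From $\Lambda_N(0)=0$ we get $\mathcal L\ge0$. By (1), $G_{-Ee_1-A}$ is conjugate to the transpose of $G_A$, which is the symmetry of [LS99]. This gives (4) for $0<\rho<1$. It extends to $\rho=0,1$ by taking limits along segments from $(\frac12,0)$.

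The right side of (6) is convex and finite for all $s$. Pointwise convergence of finite convex functions implies that of their Legendre transforms in the interior of the limiting domain. So (6) follows from (5). ∎

**Remark** *(closed walls).* If $j$ vanishes near the faces of the unit cube, $\Psi$ can be chosen to vanish there too, by the Poincaré lemma with compact supports. The blocks along the faces can be declared stores, and no bond crossing a face is ever used. Thus for the ASEP in a cube with closed walls, $\limsup_N I_{B,N}(s)$ is at most the infimum (6) restricted to such fields.

* * *

The failure of (3) for the ASEP comes from an estimate that is uniform in the size of the container.

**Lemma 3:** *Consider the ASEP, from any initial configuration, and a box of $V_0=LK^{d-1}$ sites, with length $L$ and width $K\le L$. The lattice may be $\mathbb Z^d$ or a torus of side larger than $2L$. For $0<s\le s_*$ and $T\ge CL/s$,*

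$${\rm Prob}(\sigma_{B,T}\le-sV_0T)\le\exp\Big[-V_0T\Big(s+c\,s^3\frac{K^2}{L^2}-\frac CL\Big)\Big].\tag{10}$$

*Without the term in $c$, the bound holds for all $T$. The constants depend only on $d,E$.*

*Proof.* Let $c_k^\pm$ be the jump rates and $A_b$ a finitely supported field. Then $\exp\big(\sum A_bJ_b-\int_0^T\sum u_b\,dt\big)$ has mean $1$, where

$$u_b=\alpha_k(A_b)(\eta_i-\eta_{i'})^2+v_k(A_b)(\eta_i-\eta_{i'}).$$

Here $2\alpha_k(a)$ and $2v_k(a)$ are the sum and the difference of $c_k^+(e^a-1)$ and $c_k^-(e^{-a}-1)$. Explicitly,

$$\alpha_1(a)=\cosh(a+\tfrac E2)-\cosh\tfrac E2,\qquad\alpha_k(a)=\cosh a-1\quad(k\ge2).$$

In particular $\alpha_1\le0$ on $[-E,0]$.

Put the corner of the box at the origin. For $0<t\le1$ set $\delta=t^2K^2/L^2$ and

$$H(x)=\delta E\,(L-|x_1-L|)_+\,g(x_\perp),\qquad g=\min\Big(1,\frac{{\rm dist}\big(x_\perp,([0,K]^{d-1})^c\big)}{tK}\Big).$$

Take $A_b=H(i')-H(i)$, minus $(1+\delta)E$ on the bonds counted in (2).

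On those bonds $A_b=-E-\delta E(1-g)$. On the other longitudinal bonds $A_b\in[-E,0]$. On the transverse bonds $|A_b|\le EtK/L$, and $A_b=0$ away from the layer where $g$ varies. So $\alpha_k(A_b)\le C\delta$ on at most $CL(tK+1)K^{d-2}$ bonds, and $\alpha_k(A_b)\le0$ on all others.

Sum the terms in $v_k$ by parts. The variation of $A$ is $O(1)$ on each of $K^{d-1}$ longitudinal lines, and $O(K/L)$ on each of $O(LK^{d-2})$ transverse lines. Altogether

$$\sum_bu_b\le CV_0(\delta t+1/L).$$

Conservation of particles enters only now:

$$\Big|\sum_b\big(H(i')-H(i)\big)J_b(T)\Big|=\Big|\sum_iH(i)\big(\eta_i(T)-\eta_i(0)\big)\Big|\le\delta ELV_0 .$$

By Chebyshev's inequality applied to $e^{-(1+\delta)\sigma_{B,T}}$, the probability in (10) is at most

$$\exp\big[-V_0T\big((1+\delta)s-C\delta(t+L/T)-C/L\big)\big].$$

Take $t$ to be a small multiple of $s$. For the last assertion take $\delta=0$. ∎

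**Proof of Theorem 2.** We shall use explicit vortices. Put the corner of $B$ at the origin, and let $0\le f\le w$ be a piecewise affine function supported in $[0,\ell]$. Define

$$\psi=(f(x_1)-|x_2|)_+\prod_{k\ge3}1_{[0,w)}(x_k),\qquad z=(\partial_2\psi,-\partial_1\psi,0,\dots,0).$$

The field $z$ is divergence free. On its support $z_1=-1$ inside $B$, $z_1=1$ outside $B$, and $|z_2|=|f'|$.

(a) Put $y=s|B|/E$. If $f'$ is small enough, $\int|z|_1\le(2+\varepsilon)|\int_Bz_1|$. Using multiples of $z$ in (6) and (9) gives

$$|B|I_B(\pm s)\le(2+\varepsilon)y\log y+O(y).$$

Let $(\rho,j)$ come within $1$ of the infimum for $s$ or for $-s$. By (8) and Jensen's inequality, $\int|j_1|\le(2+2\varepsilon)y$ for large $s$.

The flux $F$ of $j$ through a plane $x_1={\rm const}$ does not depend on the plane. Consider separately $B$, the rest of the slab $0\le x_1<\ell$, and the complement of the slab. This gives

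$$\int|j_1|\ge y+(y-\ell|F|)+(1-\ell)|F|=2y+(1-2\ell)|F| .$$

Hence $|F|\le2\varepsilon y/(1-2\ell)$. Replacing $j$ by $-j$ changes the cost by $EF$, by (4). Applying this for both signs of $s$ gives $|I_B(-s)-I_B(s)|=o(s)$.

(b) The stationary state and (4) give $\mathcal L(\bar\rho,e_1\sigma_+/E)=\mathcal L(\bar\rho,0)=0$. So $I_B=0$ on $[0,\sigma_+]$, by convexity. The left inequality in (7) follows from (10), letting $T\to\infty$ and then $N\to\infty$.

For the right inequality, use the product phase of density $\frac12$ with rates $e^{\pm\chi}$ in the directions $\pm e_2$ and the other rates unchanged. It has $j_2=\frac12\sinh\chi$ and cost at most $\frac12\chi\sinh\chi$. Thus

$$\mathcal L(\tfrac12,j_*e_1+j_2e_2)\le2j_2^2 .$$

Let $q=s/s_*$. Take for $f$ the trapezoid of height $2qw/(1+q)$ with two ramps of length $(1-q)\ell/2$, so that $\int f=q\ell w$. Put $j=j_*z$, and $\rho=\frac12$ on the support of $z$. That support has volume at most $2|B|$, so a constant density in $[0,1]$ elsewhere makes the pair admissible, at no cost. Then $E\int_Bj_1=-s|B|$ and, by (4),

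$$\int\mathcal L\le s|B|+4j_*^2w^{d-2}\int ff'^2\,dx_1\le|B|\Big(s+\frac{Cq^3}{1-q}\frac{w^2}{\ell^2}\Big).$$

(c) Average an admissible pair along $x_1$ and delete the transverse components of $j$. The cost does not increase, because $\mathcal L$ is convex and, by reflection symmetry, even in those components. Now reverse $j_1$ inside the tube only. The field remains divergence free, and its cost changes by $s|B|$. So $I_B(-s)\le I_B(s)+s$ for every real $s$, and exchanging $s$ with $-s$ gives equality. ∎

**Proof of the Proposition.** Lemma 3, with $s=(1-\varepsilon)\sigma_+$, gives (ii) and the inequality $R\ge\sigma_+$ in (i).

For the other half of (i), reverse the field on the bonds counted in (2). Since $\alpha_1(-E)=0$, the new process has density $\exp(-\sigma_{B,T}+O(TN^{d-1}))$ with respect to the original one. Couple it to the stationary process with the field reversed everywhere, using the same initial configuration, and the same clocks inside the box. Influence travels at finite speed, up to Poisson tails. So the two agree up to time $T=o(N)$, with probability tending to $1$, on each bond at distance more than $\sqrt{TN}$ inside the box. The spatial ergodic theorem then gives $p\to-1$ in probability for the new process. Hence $\pi\ge e^{-(1+\varepsilon+o(1))\sigma_+V_0T}$.

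For (iii), rescale $N$ so that $B$ is small enough for (7) and lies, with its vortex, inside the unit cube. Require that the cube of side $N$ initially contain $n_N$ particles, and that no clock ring on the bonds leaving it. This event has probability at least $e^{-C(N^d+TN^{d-1})}$, and on it the cube evolves with closed walls. Now apply the Remark to the vortex of (b), with $s=\sigma_+<s_*$. ∎

* * *

It was proposed in [Ga00] to measure $\sigma_+$ from the frequency with which a current in a small box reverses its sign. For the ASEP the Proposition shows when this works: the observation time should be short compared with the length of the box, or the box should be a thin needle along the field. In a cube observed for a long time the method overestimates $\sigma_+$ by an amount that does not vanish as the cube grows.

Three points are not settled here. Formula (6) is proved for boxes occupying a fixed, arbitrarily small, fraction of the container; on $\mathbb Z^d$ only the order of the correction is obtained. The crossover at $T$ of order $N$ is not computed. Finally, the deterministic version of the gas is only piecewise affine, and it would be interesting to obtain (6) for a smooth chaotic lattice with a conserved quantity.
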